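\documentclass[12pt]{amsart}
\usepackage{amssymb,times,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand\Vol{\operatorname{Vol}}
\newcommand\dist{\operatorname{dist}}
\newcommand\Hom{\operatorname{Hom}}

\begin{document}

\title[Minimality and stability of invariant submanifolds]{Minimality and stability of invariant submanifolds of arbitrary Metric Contact Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact pair; Invariant submanifold; Minimal submanifold; Stability.}

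\begin{abstract}
We consider metric contact pairs with no assumption of normality, integrability or decomposability. We prove that all $\phi$-invariant submanifolds of dimension at least $2$ are minimal. For a $J$-invariant submanifold we give a sharp lower bound for the mean curvature, which shows that minimality is equivalent to tangency to the Reeb distribution. We then prove that each closed $\phi$-invariant submanifold of dimension at least $2$ becomes stable once the Reeb directions are sufficiently shortened. If the Reeb vector fields are Killing, it even minimizes volume among the homologous cycles of a tubular neighborhood. For Calabi--Eckmann manifolds we find the optimal amount of shortening for complex submanifolds of a given dimension.
\end{abstract}

\maketitle

\section{Introduction}
A closed complex submanifold of a K\"ahler manifold is minimal, stable and volume minimizing in its homology class \cite{Federer}, and its Jacobi fields are the holomorphic normal fields \cite{Simons}. Outside K\"ahler geometry even the first property can fail: by a theorem of Vaisman \cite{Vaisman}, the minimal complex submanifolds of a Vaisman manifold are just those tangent to the Lee vector field. Our purpose is to determine what remains of these properties on metric contact pairs. This class contains the products of two contact metric manifolds and, up to scale, the non-K\"ahler Vaisman manifolds.

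A metric contact pair $(\alpha_1,\alpha_2,\phi,g)$ has two Reeb vector fields $Z_1$, $Z_2$ and two almost complex structures $J$, $T$ (see Section \ref{preliminaries}). It is \emph{normal} when $J$ and $T$ are integrable, and $\phi$ is \emph{decomposable} when the two characteristic foliations are orthogonal. Assuming $\phi$ decomposable, Bande and Hadjar \cite{BH} extended Vaisman's criterion to the case where $J$ is integrable. In the normal case they also proved the minimality of the $\phi$-invariant submanifolds tangent to one Reeb vector field and orthogonal to the other, and characterized the minimality of the oblique ones by a condition on an angle. Hadjar and Piu \cite{HP} showed that this angle is constant in dimension at least $3$. They concluded that, for a \emph{normal} pair with \emph{decomposable} $\phi$, all $\phi$-invariant submanifolds of dimension at least $2$ are minimal. Without normality, minimality was known for the leaves of the characteristic foliations of $\alpha_i$ and of $d\alpha_i$, again for decomposable $\phi$ \cite{BH4,HP}. We first remove all these hypotheses.

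\bigskip
{\bf Theorem \ref{th-phi}.}
{\it Every $\phi$-invariant submanifold of dimension at least $2$ of a metric contact pair is minimal.}

\bigskip
{\bf Theorem \ref{th-J}.}
{\it Let $N$ be a $J$-invariant submanifold of a metric contact pair, $H$ its mean curvature vector and $\sigma$ the length of the normal component of $Z_1$. Then
$$g(H,Z_2-Z_1)=\sigma^2\quad\text{and}\quad |H|\geq\sigma/\sqrt2 ,$$
and $N$ is minimal if and only if both Reeb vector fields are tangent to it. If $\phi$ is decomposable, then also $|H|\leq\sigma$.}

\bigskip
Both inequalities are sharp, and a closed $J$-invariant submanifold turns out to be $\phi$-invariant. So the remaining questions concern closed $\phi$-invariant submanifolds. These can be unstable, already in a product of round spheres. However, the structure belongs to the family of metric contact pairs
\begin{equation}\label{eq-gt}
(t\alpha_1,t\alpha_2,\phi,g_t),\qquad g_t=tg+t(t-1)(\alpha_1\otimes\alpha_1+\alpha_2\otimes\alpha_2),\qquad t>0,
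\end{equation}
the analogue of the $D$-homothetic deformation of Tanno \cite{Tanno}. All of them have the same invariant submanifolds, and for small $t$ the K\"ahler picture reappears.

\bigskip
{\bf Theorem \ref{th-stable}.}
{\it Let $N$ be a closed $\phi$-invariant submanifold of dimension at least $2$ of a metric contact pair. There is $t_0>0$ such that, for $0<t\leq t_0$, $N$ is a stable minimal submanifold for $g_t$ and its Jacobi fields are exactly its infinitesimal invariant deformations.}

\bigskip
{\bf Theorem \ref{th-minimizing}.}
{\it If moreover the Reeb vector fields are Killing, in particular if the pair is normal, then $N$ is locally volume minimizing for $g_t$ whenever $0<t\leq t_0$.}

\bigskip
Here the competitors are all the integral cycles homologous to $N$ in a tubular neighborhood, and only $\phi$-invariant submanifolds can have the same volume as $N$. An example shows that the Killing hypothesis cannot be dropped. In general $t_0$ depends on $N$ and is not explicit. For a class of pairs containing the Calabi--Eckmann manifolds, Theorem \ref{th-periodic} gives the optimal range $t\leq1/\dim N$ for the stability of closed $J$-invariant submanifolds.

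The closest earlier result on stability that we know is due to Torralbo and Urbano \cite{TU}. They proved that the Hopf circle bundle over a closed complex submanifold of $\mathbb{CP}^h$, of complex dimension $s$, is stable in the Berger sphere for $t\leq1/(2s+2)$ in our notation. Corollary \ref{cor-contact} extends this phenomenon to all contact metric manifolds.

Our proofs use calibrating forms which are not closed, in the spirit of Rummler \cite{Rummler} and Harvey and Lawson \cite{HL}; for characteristic foliations compare \cite{BH4,Hadjar}. The passage from graphs to arbitrary cycles follows an idea of White \cite{White}. His theorem requires strict stability, which fails for our submanifolds as soon as they can be deformed.

Throughout the paper submanifolds are connected and of positive dimension, and \emph{closed} means compact, embedded and without boundary. Everything is smooth unless otherwise stated. The superscripts $T$ and $\bot$ indicate tangential and normal components.

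\section{Preliminaries}\label{preliminaries}
We refer to \cite{BH2,BH} for the following facts. Our conventions are $(\alpha\wedge\beta)(X,Y)=\alpha(X)\beta(Y)-\alpha(Y)\beta(X)$ and $d\alpha(X,Y)=X\alpha(Y)-Y\alpha(X)-\alpha([X,Y])$. This explains a factor $2$ which does not appear in those papers.

Two $1$-forms $\alpha_1,\alpha_2$ on $M$ form a \emph{contact pair} of type $(h,k)$ if $\alpha_1\wedge(d\alpha_1)^h\wedge\alpha_2\wedge(d\alpha_2)^k$ is a volume form while $(d\alpha_1)^{h+1}$ and $(d\alpha_2)^{k+1}$ vanish. The \emph{Reeb vector fields} are defined by $\alpha_i(Z_j)=\delta_{ij}$ and $i_{Z_j}d\alpha_i=0$. They commute and span the \emph{vertical} subbundle, or \emph{Reeb distribution}, $\VV$. The \emph{horizontal} subbundle $\HH=\ker\alpha_1\cap\ker\alpha_2$ is the direct sum of the subbundles $\HH_i=\HH\cap\ker d\alpha_i$.

A \emph{metric contact pair (MCP)} is a contact pair together with an endomorphism field $\phi$ and a Riemannian metric $g$ satisfying
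\begin{gather*}
\phi^2=-Id+\alpha_1\otimes Z_1+\alpha_2\otimes Z_2,\qquad \phi Z_i=0,\\
2g(X,\phi Y)=(d\alpha_1+d\alpha_2)(X,Y),\qquad g(X,Z_i)=\alpha_i(X).
\end{gather*}
Thus $Z_1,Z_2$ are orthonormal, $\HH=\VV^\bot$, and $\phi$ is an orthogonal complex structure on $\HH$. The orthogonal almost complex structures $J$ and $T$ agree with $\phi$ on $\HH$, and $JZ_1=Z_2=-TZ_1$. We put
$$\omega_i=-\tfrac12d\alpha_i,\qquad \omega=\omega_1+\omega_2=g(\phi\,\cdot,\cdot),\qquad \Theta=\alpha_1\wedge\omega_2-\alpha_2\wedge\omega_1 .$$
Then
\begin{equation}\label{eq-Theta}
d(\alpha_1\wedge\alpha_2)=2\Theta,\qquad i_{Z_1}\Theta=\omega_2,\qquad i_{Z_2}\Theta=-\omega_1 .
\end{equation}

The endomorphism $\phi$ is \emph{decomposable} if it preserves $\HH_1$ and $\HH_2$. These subbundles are then orthogonal. In that case the orthogonal projections $\pi_1$ onto $\HH_2$ and $\pi_2$ onto $\HH_1$ commute with $\phi$, and $\omega_i(X,Y)=\omega(\pi_iX,Y)$. The Reeb vector fields of a normal MCP are Killing \cite{BBH}.

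\begin{example}\label{ex-product}
The product of two contact metric manifolds is an MCP with decomposable $\phi$, which is normal when the factors are Sasakian. A factor may be a circle with its angular form. Two unit spheres give the Calabi--Eckmann manifold $S^{2h+1}\times S^{2k+1}$, whose Reeb flows are $2\pi$-periodic.
\end{example}

The mean curvature vector of a $p$-dimensional submanifold with second fundamental form $B$ is $H=\frac1p\operatorname{trace}B$. The next lemma is classical (compare \cite{HL,Rummler}).

\begin{lemma}\label{lem-first}
Let $\psi$ be a $p$-form on a Riemannian manifold, with value at most $1$ on every orthonormal $p$-tuple. Suppose that $\psi$ induces the volume element $dv$ on an oriented submanifold $N$. Then for every vector $Y$ at a point of $N$,
$$(i_Yd\psi)_{\vert N}=-p\,g(H,Y)\,dv .$$
\end{lemma}

\begin{proof}
Both sides vanish if $Y$ is tangent. So let $Y$ be a local vector field, unit and normal along $N$, with flow $\Phi_\lambda$. For a positive orthonormal frame $(f_j)$ of $N$, the function $\psi(\cos\lambda\,f_1+\sin\lambda\,Y,f_2,\dots,f_p)$ has a maximum at $\lambda=0$. The same holds for the other entries, hence $(i_Y\psi)_{\vert N}=0$. Next, $(\Phi_\lambda^*\psi)_{\vert N}$ is at most the volume element of $(\Phi_\lambda^*g)_{\vert N}$, with equality at $\lambda=0$. So their derivatives at $0$ agree. By Cartan's formula and the first variation formula, these derivatives are the two sides of the identity.
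\end{proof}

\section{$\phi$-invariant submanifolds}
Let $N$ be a $p$-dimensional $\phi$-invariant submanifold of an MCP, that is $\phi(TN)\subset TN$. The orthogonal projection $-\phi^2$ onto $\HH$ preserves $TN$ and $TN^\bot$. So we have splittings into vertical and horizontal subbundles
$$TN=W\oplus D,\qquad TN^\bot=W'\oplus D' ,$$
which are orthogonal for every $g_t$. Both $D$ and $D'$ are $\phi$-invariant. We denote by $r$ and $2s$ the ranks of $W$ and $D$.

The first assertion below is in \cite{BH}. The second was proved in \cite{HP} for decomposable $\phi$, and as there it comes from the non-integrability of $D$.

\begin{proposition}\label{prop-constant}
We have $r=2$ if $p$ is even and $r=1$ if $p$ is odd. If $p\geq2$, then $W$ is spanned by linear combinations of $Z_1$ and $Z_2$ with constant coefficients.
\end{proposition}

\begin{proof}
If $r=0$, then $\alpha_1$ and $\alpha_2$ induce zero on $N$, and so does $\omega$. This is impossible, since $\omega(X,\phi X)=|X|^2$ on $D$. The first assertion follows from $p=r+2s$.

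It remains to treat the case $r=1$, $s\geq1$. Let $\zeta=\cos\theta\,Z_1+\sin\theta\,Z_2$ be a local unit section of $W$, and $\eta=\cos\theta\,\alpha_1+\sin\theta\,\alpha_2$ its dual form on $N$. On $N$ we have $\cos\theta\,\alpha_2-\sin\theta\,\alpha_1=0$, and by differentiation
$$d\theta\wedge\eta=\cos\theta\,d\alpha_2-\sin\theta\,d\alpha_1 .$$
Contracting with $\zeta$ gives $d\theta=\zeta(\theta)\eta$. Near a point where $d\theta\neq0$, the level sets of $\theta$ would therefore have tangent bundle $D$. They would be $\phi$-invariant submanifolds with $r=0$, which we have excluded. Hence $d\theta=0$, and we conclude by connectedness.
\end{proof}

For $p\geq2$ we may thus regard $W$ as a subbundle of $\VV$ over all of $M$, with an orthonormal frame $w_1,\dots,w_r$ having constant coefficients. If $r=2$ we take $w_i=Z_i$ and put $\chi=\alpha_1\wedge\alpha_2$. If $r=1$ and $w_1=c_1Z_1+c_2Z_2$, we put $\chi=c_1\alpha_1+c_2\alpha_2$.

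\begin{proposition}\label{prop-psi}
The $p$-form $\psi=\chi\wedge\omega^s/s!$ on $M$ has the following properties.
\begin{enumerate}
\item[(a)] Its absolute value on an orthonormal $p$-tuple is at most $1$. Equality holds exactly when the $p$-tuple spans the sum of $W$ and a horizontal $\phi$-invariant subspace.
\item[(b)] The form $d\psi$ vanishes whenever $r$ of its arguments are vertical.
\end{enumerate}
\end{proposition}

\begin{proof}
Any $p$-plane has an orthonormal basis $f_1,\dots,f_r,u_1,\dots,u_{2s}$ with all $u_j$ orthogonal to $W$. As $i_{u_j}\chi=0$, the value of $\psi$ on this basis is
$$\chi(f_1,\dots,f_r)\cdot\frac{\omega^s}{s!}(u_1,\dots,u_{2s}).$$
The first factor has absolute value at most $1$, with equality exactly when the $f_a$ span $W$. For the second, apply Wirtinger's inequality to the horizontal parts of the $u_j$. Its absolute value is at most $1$, with equality exactly when the $u_j$ span a horizontal $\phi$-invariant subspace. This proves (a).

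For (b), note that $d\psi=d\chi\wedge\omega^s/s!$, where $d\chi$ is $-2(c_1\omega_1+c_2\omega_2)$ if $r=1$ and $2\Theta$ if $r=2$. Now use \eqref{eq-Theta} and $i_{Z_j}\omega_i=0$.
\end{proof}

We always orient $N$ so that $\psi_{\vert N}=dv$.

\section{Minimal invariant submanifolds}

\begin{theorem}\label{th-phi}
Every $\phi$-invariant submanifold of dimension at least $2$ of an MCP is minimal.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-psi}(a), Lemma \ref{lem-first} applies to $\psi$. Each tangent space of $N$ has a basis containing $r$ vertical vectors. So $(i_Yd\psi)_{\vert N}=0$ for every $Y$ by (b), and $H=0$.
\end{proof}

\begin{remark}
Dimension $1$ must be excluded, since every curve $c$ tangent to $\VV$ is $\phi$-invariant. There is also no analogue for three contact forms. In a product $M_1\times M_2\times M_3$ of contact metric manifolds, take such a curve $c\subset M_2\times M_3$ which is not a geodesic. Then $M_1\times c$ is invariant and not minimal.
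\end{remark}

\begin{theorem}\label{th-J}
Let $N$ be a $J$-invariant submanifold of an MCP and $\sigma=|Z_1^\bot|$. Then
$$g(H,Z_2-Z_1)=\sigma^2\quad\text{and}\quad|H|\geq\sigma/\sqrt2,$$
and $N$ is minimal if and only if both Reeb vector fields are tangent to it. If $\phi$ is decomposable, then also $|H|\leq\sigma$.
\end{theorem}

Exchanging the indices $1$ and $2$ gives the corresponding statement for $T$.

\begin{proof}
Let $\dim N=2n$ and $\Omega=g(J\cdot,\cdot)=\omega+\alpha_1\wedge\alpha_2$. At a point of $N$ choose an orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$ with $Z_1^T=ce_1$, where $c^2=1-\sigma^2$. Then $Z_2^T=cJe_1$. So $\omega_{\vert N}$ has eigenvalues $\sigma^2,1,\dots,1$ with respect to $\Omega_{\vert N}$, and
\begin{equation}\label{eq-omegan}
(\omega^n/n!)_{\vert N}=\sigma^2\,dv .
\end{equation}
By Wirtinger's inequality Lemma \ref{lem-first} applies to $\Omega^n/n!$. Since $d\Omega=2\Theta$, it reads
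\begin{equation}\label{eq-H}
n!\,g(H,Y)\,dv=-\bigl(i_Y(\Theta\wedge\Omega^{n-1})\bigr)_{\vert N}.
\end{equation}
Now $\Theta\wedge\Omega^{n-1}=\Theta\wedge\omega^{n-1}$, and by \eqref{eq-Theta} the contraction of this form with $Z_2-Z_1$ is $-\omega^n$. With \eqref{eq-omegan} we get $g(H,Z_2-Z_1)=\sigma^2$. As $Z_2^\bot=JZ_1^\bot$, we have $|(Z_2-Z_1)^\bot|=\sqrt2\,\sigma$, and the lower bound follows. In particular a minimal $N$ is tangent to $\VV$. Conversely, if $N$ is tangent to $\VV$, then it is $\phi$-invariant and Theorem \ref{th-phi} applies.

Suppose now that $\phi$ is decomposable, and let $Y$ be a unit normal vector. Since $(i_Y\Omega)_{\vert N}=0$, Equation \eqref{eq-H} becomes
\begin{equation}\label{eq-Hsum}
n\,g(H,Y)=-\sum_{l=1}^n\Theta(Y,e_l,Je_l).
\end{equation}
We show that each term has absolute value at most $\sigma$. For $l\geq2$ the vector $e_l$ is horizontal, so the term is $\alpha_1(Y)|\pi_2e_l|^2-\alpha_2(Y)|\pi_1e_l|^2$, and $|\alpha_i(Y)|\leq\sigma$.

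The first term vanishes if $\sigma=0$. Otherwise write $e_1=cZ_1+\sigma u$ with $u$ unit and horizontal. Put $m_i=|\pi_iu|^2$, $v=\sigma Z_1-cu$ and $z=\pi_1u-m_1u$, so that $m_1+m_2=1$ and $|z|^2=m_1m_2$. We can write $Y=xv+yJv+Y'$ with $Y'$ horizontal and orthogonal to $u$ and $\phi u$. From \eqref{eq-Theta} we obtain
\begin{align*}
\Theta(Y,e_1,Je_1)&=\sigma\bigl(xm_2-ym_1-c\,\omega_2(Y',\phi u)-c\,\omega_1(Y',u)\bigr)\\
&=\sigma\bigl(xm_2-ym_1+c\,g(\phi Y',\phi z-z)\bigr).
\end{align*}
By the Cauchy--Schwarz inequality the absolute value is at most $\sigma(m_1^2+m_2^2+2m_1m_2)^{1/2}=\sigma$.
\end{proof}

\begin{example}
In a product of two Sasakian manifolds of dimension $2n+1$ the structure $J$ is integrable. So every horizontal $J$-invariant $2n$-plane is tangent to some complex submanifold. At that point $\sigma=1$, and \eqref{eq-Hsum} gives $H=\lambda Z_2-(1-\lambda)Z_1$ with $\lambda=\frac1n\sum_l|\pi_1e_l|^2$. Every $\lambda\in[0,1]$ occurs. The values $\lambda=\frac12$ and $\lambda=1$ show that both bounds are sharp for every $n$.
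\end{example}

\begin{corollary}\label{cor-closed}
Every closed $J$-invariant submanifold of an MCP is tangent to the Reeb distribution, $\phi$-invariant and minimal.
\end{corollary}

\begin{proof}
The form $\omega^n$ is exact, so \eqref{eq-omegan} and Stokes' theorem give $\sigma=0$.
\end{proof}

This use of Stokes' theorem is known for Vaisman manifolds \cite{Verbitsky} and for products of Sasakian manifolds \cite{Marchidanu}.

\section{Stable $\phi$-invariant submanifolds}
In this section $N$ is a closed $\phi$-invariant submanifold of dimension $p=r+2s\geq2$. By Theorem \ref{th-phi} it is minimal for all the metrics \eqref{eq-gt}. The volume element $dv$, the $L^2$ norm $\|\cdot\|$ and the Sobolev norm $\|\nu\|_1^2=\|\nu\|^2+\|\nabla^\bot\nu\|^2$ always refer to $g$. We denote by $\mathcal S$ the completion of the space of normal fields for $\|\cdot\|_1$, and by $e_1,\phi e_1,\dots,e_s,\phi e_s$ a local orthonormal frame of $D$.

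\subsection{The volume of a normal graph}
Let $\nabla^{\HH}$ be the horizontal projection of the Levi-Civita connection of $g$. Define a connection $\hat\nabla$ on $M$ by $\hat\nabla Z_i=0$ and by $\hat\nabla Y=\frac12(\nabla^{\HH}Y-\phi\nabla^{\HH}(\phi Y))$ for horizontal $Y$. It preserves $g$, $\phi$ and the $Z_i$, hence also $g_t$, $W$ and $\psi$.

For a normal field $\nu$ of class $C^1$ and with small $C^1$ norm, put $F_\nu(x)=\exp_x\nu(x)$, using the exponential map of $g$. Let $\tau$ be the $\hat\nabla$-parallel transport from $F_\nu(x)$ back to $x$ along this geodesic. We can write uniquely
$$\tau\circ dF_\nu=(Id+\Lambda(\nu))\circ A(\nu),\qquad A(\nu)\in\operatorname{End}(TN),\quad\Lambda(\nu)\in\Hom(TN,TN^\bot).$$
Both $A(\nu)$ and $\Lambda(\nu)$ are smooth pointwise functions of $(\nu,\nabla^\bot\nu)$, with $A(0)=Id$ and $\Lambda(0)=0$. The linearization $\dot\Lambda$ of $\Lambda$ at $0$ is $\nabla^\bot$ plus an operator of order zero.

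An element $\Lambda$ of $\Hom(TN,TN^\bot)$ has five orthogonal components. Three of them are
$$\Lambda_1\colon W\to D',\qquad\Lambda_2\colon W\to W',\qquad\Lambda_3\colon D\to W'.$$
The other two are $\Lambda_0,\Lambda_4\colon D\to D'$, which respectively commute and anticommute with $\phi$. The graph of $\Lambda$ is the sum of $W$ and a horizontal $\phi$-invariant subspace exactly when $\Lambda=\Lambda_0$. We consider the differential operators
$$P=\dot\Lambda_1,\qquad\DD=(\dot\Lambda_1,\dot\Lambda_2,\dot\Lambda_3,\dot\Lambda_4),$$
which do not depend on $t$.

\begin{definition}
The \emph{infinitesimal invariant deformations} of $N$ are the elements of $K=\ker\DD$. They are the normal fields along which, to first order, the tangent spaces remain $\phi$-invariant with vertical part $W$.
\end{definition}

A map equal to its component $\Lambda_0$ has even rank, so it is never of rank one. This says that the principal symbol of $\DD$ is injective. By standard elliptic theory $K$ is a finite-dimensional space of smooth fields, and
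\begin{equation}\label{eq-elliptic}
\|\nu\|_1\leq C\|\DD\nu\|\quad\text{for all $\nu\in\mathcal S$ which are $L^2$-orthogonal to $K$.}
\end{equation}

We shall compare the two functionals
$$V_t(\nu)=t^{-r-s}\Vol_{g_t}(F_\nu(N)),\qquad I(\nu)=\int_NF_\nu^*\psi .$$
Each is the integral of a smooth function of $(\nu,\nabla^\bot\nu)$. In particular the Hessian $b$ of $I$ at $0$ is a continuous symmetric bilinear form on $\mathcal S$, independent of $t$.

\begin{proposition}\label{prop-volume}
Put $q_t(\Lambda)=t^{-1}|\Lambda_1|^2+|\Lambda_2|^2+t|\Lambda_3|^2+2|\Lambda_4|^2$. For fixed $t$,
\begin{equation}\label{eq-volume}
V_t(\nu)=I(\nu)+\tfrac12\bigl(1+O(\|\nu\|_{C^1})\bigr)\int_Nq_t(\Lambda(\nu))\,dv .
\end{equation}
Consequently the second variation of the $g_t$-volume of $N$ is $t^{r+s}Q_t$, where
\begin{equation}\label{eq-Q}
Q_t(\nu)=b(\nu,\nu)+\int_Nq_t(\dot\Lambda\nu)\,dv .
\end{equation}
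\end{proposition}

\begin{proof}
The $g_t$-volume element of $N$ is $t^{r+s}dv$. So $V_t$ and $I$ are the integrals of $j_t(\Lambda)\det A$ and of $a(\Lambda)\det A$ against $dv$. Here $j_t(\Lambda)=\det(Id+\Lambda^*\Lambda)^{1/2}$, the adjoint being taken for $g_t$, and $(Id+\Lambda)^*\psi=a(\Lambda)dv$. We have
$$j_t(\Lambda)=1+\tfrac12\bigl(|\Lambda_0|^2+t^{-1}|\Lambda_1|^2+|\Lambda_2|^2+t|\Lambda_3|^2+|\Lambda_4|^2\bigr)+O(|\Lambda|^4).$$
The map $Id+\Lambda$ pulls $\chi$ back to $\chi$, and $\omega$ to the sum of $\omega$ and $\omega(\Lambda\,\cdot,\Lambda\,\cdot)$. Hence
$$a(\Lambda)=1+\sum_j\omega(\Lambda e_j,\Lambda\phi e_j)+O(|\Lambda|^4)=1+\tfrac12\bigl(|\Lambda_0|^2-|\Lambda_4|^2\bigr)+O(|\Lambda|^4).$$
So the Hessian of $j_t-a$ at $0$ is $q_t$.

Apply Proposition \ref{prop-psi}(a) to the MCP \eqref{eq-gt}, whose $p$-form is $t^{r+s}\psi$. It shows that $j_t-a$ is nonnegative and vanishes on the linear subspace $\{\Lambda=\Lambda_0\}$. Therefore its differential vanishes there too. On the orthogonal complement of this subspace $q_t$ is positive definite. Taylor's formula at $\Lambda_0$ now gives $(j_t-a)(\Lambda)=\frac12q_t(\Lambda)(1+O(|\Lambda|))$. This proves \eqref{eq-volume}, and \eqref{eq-Q} follows.
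\end{proof}

The key fact is that the variation of $I$ is controlled by $\Lambda_1$ alone, which is the component with weight $t^{-1}$.

\begin{proposition}\label{prop-action}
There is $C_0>0$ such that $|dI_\nu(\mu)|\leq C_0\|\Lambda_1(\nu)\|\,\|\mu\|$ for all $C^1$ normal fields $\mu,\nu$ with $\|\nu\|_{C^1}$ small. Moreover
\begin{equation}\label{eq-b}
|b(\nu,\mu)|\leq C_0\|P\nu\|\,\|\mu\|\qquad\text{for all }\nu,\mu\in\mathcal S .
\end{equation}
\end{proposition}

\begin{proof}
For $X\in TN$ write $\tilde X=\tau^{-1}(X+\Lambda(\nu)X)$, and let $Y=d(\exp_x)_{\nu(x)}\mu(x)$. Cartan's formula and Stokes' theorem give
\begin{equation}\label{eq-dI}
dI_\nu(\mu)=\int_Nd\psi\bigl(Y,\tilde w_1,\dots,\tilde w_r,\tilde e_1,\dots,\widetilde{\phi e_s}\bigr)\det A(\nu)\,dv
\end{equation}
for smooth fields, and by continuity for $C^1$ fields. The horizontal part of $\tilde w_a$ is $\tau^{-1}\Lambda_1(\nu)w_a$. By Proposition \ref{prop-psi}(b) the integrand is thus bounded by a constant times $|\Lambda_1(\nu)|\,|\mu|$. This is the first inequality. For the second, replace $\nu$ by $\lambda\nu$, divide by $\lambda$, let $\lambda\to0$, and extend to $\mathcal S$ by density.
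\end{proof}

\subsection{The case of an arbitrary MCP}

\begin{theorem}\label{th-stable}
Let $N$ be a closed $\phi$-invariant submanifold of dimension at least $2$ of an MCP. There is $t_0>0$ such that
$$Q_t(\nu)\geq\tfrac t2\|\DD\nu\|^2$$
for $0<t\leq t_0$ and all normal fields $\nu$. For these $t$, $N$ is a stable minimal submanifold for $g_t$, and its space of Jacobi fields is $K$.
\end{theorem}

\begin{proof}
Let $\delta(\nu)$ be the $L^2$ distance from $\nu$ to the kernel of $P$ in $\mathcal S$. If $P\mu=0$, then $b(\nu,\mu)=b(\mu,\nu)=0$ by \eqref{eq-b}, so that $b(\nu,\nu)=b(\nu,\nu-\mu)$. Using \eqref{eq-b} again we get
\begin{equation}\label{eq-bdist}
|b(\nu,\nu)|\leq C_0\|P\nu\|\,\delta(\nu).
\end{equation}
The operator $P$ differentiates only along $W$, and we cannot expect to bound $\delta(\nu)$ by $\|P\nu\|$. We claim instead that there is $C_1>0$ with
\begin{equation}\label{eq-interpolation}
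C_0\,\delta(\nu)\leq\|\DD\nu\|+C_1\|P\nu\|\qquad\text{for all }\nu\in\mathcal S .
\end{equation}
Otherwise there are $\nu_j$ with $\delta(\nu_j)=1$ and $\|\DD\nu_j\|+j\|P\nu_j\|<C_0$. Since $K\subset\ker P$, we may take them orthogonal to $K$. By \eqref{eq-elliptic} they are bounded in $\mathcal S$. By Rellich's theorem a subsequence converges, weakly in $\mathcal S$ and strongly in $L^2$, to some $\nu$. Then $P\nu=0$, which contradicts $\delta(\nu_j)=1$.

From \eqref{eq-bdist} and \eqref{eq-interpolation} we obtain
$$|b(\nu,\nu)|\leq\|P\nu\|\,\|\DD\nu\|+C_1\|P\nu\|^2\leq\frac t2\|\DD\nu\|^2+\Bigl(\frac1{2t}+C_1\Bigr)\|P\nu\|^2 .$$
On the other hand, for $t\leq1$,
$$\int_Nq_t(\dot\Lambda\nu)\,dv\geq t\|\DD\nu\|^2+\Bigl(\frac1t-1\Bigr)\|P\nu\|^2 .$$
By \eqref{eq-Q} the required inequality holds with $t_0=1/(2+2C_1)$. As $Q_t$ is nonnegative, the Jacobi fields are its zeros. They lie in $K$ by the inequality, and $Q_t$ vanishes on $K$ by \eqref{eq-Q} and \eqref{eq-b}.
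\end{proof}

\subsection{The case of Killing Reeb vector fields}

\begin{definition}
We say that $N$ is \emph{locally volume minimizing} for $g_t$ if it has a tubular neighborhood $U$ with the following property. Every integral cycle in $U$ which is homologous to $N$ in $U$ has $g_t$-mass at least $\Vol_{g_t}(N)$, and equality holds only for $\phi$-invariant $C^1$ submanifolds with multiplicity one.
\end{definition}

\begin{theorem}\label{th-minimizing}
Let $N$ be a closed $\phi$-invariant submanifold of dimension at least $2$ of an MCP with Killing Reeb vector fields. If $Q_t\geq c\|\DD\,\cdot\|^2$ for some $c>0$, then $N$ is locally volume minimizing for $g_t$. In particular this holds for $0<t\leq t_0$.
\end{theorem}

We need two results from geometric measure theory. First, in a compact Riemannian manifold with boundary, every integral homology class contains an integral cycle of least mass \cite{Federer}. The second is the following standard form of Allard's regularity theorem \cite{Allard}. Let $S_j$ be integral $p$-varifolds in a fixed compact set, with uniformly bounded generalized mean curvature. Suppose that their mass measures converge to the volume measure of a closed $p$-dimensional submanifold $N$. Then for large $j$ they are graphs, with multiplicity one, of normal fields on $N$ tending to $0$ in $C^1$.

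\begin{proof}[Proof of Theorem \ref{th-minimizing}]
We fix $t$, on which the constants may now depend. We treat graphs first and arbitrary cycles afterwards.

The fields $w_a$ are Killing and tangent to $N$, so their flows preserve a small closed tube around $N$. Let $G$ be the closure of the group they generate in the compact isometry group of this tube. It preserves $N$, $g$ and the $Z_i$, hence the $\alpha_i$, $\phi$ and $\hat\nabla$. Thus $\nu\mapsto\Lambda(\nu)$ is $G$-equivariant, and $G$ preserves all our norms and the form $\int_Nq_t\,dv$. We denote the average over $G$ by a bar.

If $\gamma_\lambda$ is the flow of $w_a$, then $F_\nu\circ\gamma_\lambda=\gamma_\lambda\circ F_{\gamma_\lambda^*\nu}$. By differentiation, $dF_\nu(w_a)=w_a\circ F_\nu+d(\exp_x)_\nu(\mathcal L_{w_a}\nu)$. Since $w_a$ is $\hat\nabla$-parallel, we deduce
\begin{equation}\label{eq-Lie}
\Lambda(\bar\nu)w_a=0,\qquad(\dot\Lambda\nu)w_a=\mathcal L_{w_a}\nu .
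\end{equation}
In particular the elements of $K$ are $G$-invariant.

Let $\nu$ be a normal field with $\varepsilon=\|\nu\|_{C^1}$ small, and put $\mu=\nu-\bar\nu$. By \eqref{eq-Lie} and Proposition \ref{prop-action}, $dI$ vanishes at $\lambda\bar\nu$ for $0\leq\lambda\leq1$. So $I(\bar\nu)=I(0)=V_t(0)$, and Taylor's formula at $\bar\nu$ gives
$$I(\nu)=V_t(0)+\tfrac12b(\mu,\mu)+O(\varepsilon\|\mu\|_1^2).$$
In the same way $\Lambda(\nu)=\Lambda(\bar\nu)+\dot\Lambda\mu+E$ with $\|E\|=O(\varepsilon\|\mu\|_1)$. The first term is invariant and the second has average zero. Subtracting the average does not increase an invariant nonnegative quadratic form. Hence
$$\int_Nq_t(\Lambda(\nu))\,dv\geq\int_Nq_t(\dot\Lambda\mu+E-\bar E)\,dv=\int_Nq_t(\dot\Lambda\mu)\,dv+O(\varepsilon\|\mu\|_1^2).$$
Substituting in \eqref{eq-volume} we find
$$V_t(\nu)-V_t(0)\geq\tfrac12Q_t(\mu)-C\varepsilon\|\mu\|_1^2 .$$
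Having average zero, $\mu$ is orthogonal to $K$. By the hypothesis and \eqref{eq-elliptic}, there is $c'>0$ such that for small $\varepsilon$
\begin{equation}\label{eq-local}
V_t(\nu)\geq V_t(0)+c'\|\nu-\bar\nu\|_1^2 .
\end{equation}
If $V_t(\nu)=V_t(0)$, then $\nu=\bar\nu$ and so $V_t(\nu)=I(\nu)$. By \eqref{eq-volume} this forces $q_t(\Lambda(\nu))=0$, and $F_\nu(N)$ is $\phi$-invariant.

We pass to cycles, using the metric $g_t$ from now on. Let $\rho$ be the distance to $N$ and $U_\delta=\{\rho\leq\delta\}$. Fix a small $\delta_0$. For $\delta<\delta_0$ let $S_\delta$ be any cycle of least mass in the class of $N$ in $U_\delta$, and $m_\delta$ its mass measure. It suffices to show that, for small $\delta$, $S_\delta$ is the graph of a normal field tending to $0$ in $C^1$ as $\delta\to0$. Indeed \eqref{eq-local} then shows that $S_\delta$ has the volume of $N$ and is $\phi$-invariant.

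The nearest point projection maps $S_\delta$ to the cycle $N$, so $S_\delta\to N$ as currents by the homotopy formula. The mass of $S_\delta$ is at most that of $N$. By lower semicontinuity of mass, $m_\delta$ converges to the volume measure of $N$.

It remains to bound the mean curvature. In Fermi coordinates $\rho$ is a convex function with bounded gradient, so $\operatorname{Hess}\rho\geq-Cg_t$ on $U_{\delta_0}\setminus N$. Writing $g_t=d\rho^2+h_\rho$, this gives $\partial_\rho h_\rho\geq-2Ch_\rho$. Hence the radial retraction $R_\delta\colon U_{\delta_0}\to U_\delta$ has local Lipschitz constant at most $e^{C\dist(y,U_\delta)}$ at $y$, with $C$ independent of $\delta$.

Let $X$ be a compactly supported vector field with flow $\Phi_\lambda$. For small $\lambda$ the image of $S_\delta$ under $R_\delta\circ\Phi_\lambda$ is a competitor in $U_\delta$. Therefore
$$\int dm_\delta\leq\int e^{pC\dist(y,\Phi_\lambda y)}\bigl(1+\lambda\operatorname{div}_{S_\delta}X+O(\lambda^2)\bigr)\,dm_\delta(y).$$
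Letting $\lambda\to0$ from both sides we get $\bigl|\int\operatorname{div}_{S_\delta}X\,dm_\delta\bigr|\leq pC\int|X|\,dm_\delta$. So the generalized mean curvatures are uniformly bounded, and Allard's theorem completes the proof.
\end{proof}

\begin{corollary}\label{cor-contact}
A closed invariant submanifold $N_0$ of a contact metric manifold $M_0$ is stable for all $D$-homothetic deformations with sufficiently small parameter. If $M_0$ is $K$-contact, then $N_0$ is also locally volume minimizing for these metrics.
\end{corollary}

\begin{proof}
Apply Theorems \ref{th-stable} and \ref{th-minimizing} to $N_0\times S^1$ in $M_0\times S^1$, and to products of competitors with $S^1$.
\end{proof}

Without the Killing hypothesis, local minimization can fail for every $t$.

\begin{example}
Let $M_1$ be a small neighborhood of $\{x=y=0\}$ in $S^1\times\R^2$, with the contact form $\alpha_1=(1+x^3)d\theta+x\,dy$ and any associated metric. Put $c_x=S^1\times\{(x,0)\}$. Since $i_{\partial_\theta}d\alpha_1=-3x^2dx$, the horizontal part of $\partial_\theta$ is $O(x^2)$. So $c_0$ is a Reeb orbit, and the $g_t$-length of $c_x$ is $2\pi t(1+x^3+O(x^4))$. Let $M_2$ be any closed contact metric manifold. Then $N=c_0\times M_2$ is $\phi$-invariant in $M_1\times M_2$, but $c_x\times M_2$ has smaller volume for small $x<0$.
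\end{example}

\subsection{The case of periodic Reeb flows}

\begin{theorem}\label{th-periodic}
Consider an MCP with decomposable $\phi$ whose Reeb vector fields are Killing and have $2\pi$-periodic flows. Then every closed $J$-invariant submanifold of dimension $p$ is stable for $g_t$ if $t\leq1/p$, and locally volume minimizing if $t<1/p$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-closed} the submanifold is $\phi$-invariant, with $r=2$, $W'=0$ and $p=2s+2$. On $\HH$ put $B_i=\pi_i+\bigl(\sum_j|\pi_ie_j|^2\bigr)Id$. For normal vectors $u,u'$ we have
$$\Bigl(\omega_i\wedge\frac{\omega^s}{s!}\Bigr)(u,u',e_1,\phi e_1,\dots,e_s,\phi e_s)=\omega(B_iu,u').$$
We linearize \eqref{eq-dI}, where $d\psi=2\Theta\wedge\omega^s/s!$. Using \eqref{eq-Theta} and \eqref{eq-Lie} we get
$$b(\nu,\mu)=-2\sum_{i=1}^2\int_N\omega(B_i\mu,\mathcal L_{Z_i}\nu)\,dv .$$
The $B_i$ are commuting nonnegative symmetric endomorphisms with sum $(s+1)Id$. So $|B_1\mu|^2+|B_2\mu|^2\leq(s+1)^2|\mu|^2$, and \eqref{eq-b} and \eqref{eq-bdist} hold with $C_0=p$. Expanding $\nu$ in Fourier series for the action of the torus $(\R/2\pi\mathbb Z)^2$ gives
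$$\delta(\nu)^2\leq\|\nu-\bar\nu\|^2\leq\|\mathcal L_{Z_1}\nu\|^2+\|\mathcal L_{Z_2}\nu\|^2=\|P\nu\|^2 .$$
Hence $Q_t(\nu)\geq(t^{-1}-p)\|P\nu\|^2+2\|\dot\Lambda_4\nu\|^2$. This proves stability for $t\leq1/p$. Since $\dot\Lambda_2$ and $\dot\Lambda_3$ are zero, Theorem \ref{th-minimizing} applies for $t<1/p$.
\end{proof}

The bound $1/p$ is optimal in every even dimension, as the next example shows (compare \cite{TU}).

\begin{example}
In the Calabi--Eckmann manifold $S^{2h+1}\times S^{2k+1}$ take $N=S^{2s+1}\times S^1$, where $s<h$ and $S^1$ is a Hopf fiber. Deform the first factor by $z\mapsto(z\cos\lambda,\sin\lambda,0,\dots,0)$, for $z\in S^{2s+1}\subset\mathbb C^{s+1}$. This multiplies both the induced round metric and the induced contact form by $\cos^2\lambda$. So the $g_t$-volume is multiplied by
$$(\cos\lambda)^{2s+1}\sqrt{1+(t^{-1}-1)\sin^2\lambda}=1+\tfrac12(t^{-1}-p)\lambda^2+O(\lambda^4).$$
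Thus $N$ is unstable for every $t>1/p$. In particular it is unstable for $g=g_1$, and the deformation in Theorem \ref{th-stable} cannot be avoided. Moreover $N$ bounds in $M$, so the tubular neighborhood in Theorem \ref{th-minimizing} cannot be replaced by the whole manifold.
\end{example}

\begin{thebibliography}{99}
\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.
\bibitem{BBH} G. Bande, D. E. Blair and A. Hadjar, \emph{On the curvature of metric contact pairs}, arXiv:1110.6278.
\bibitem{BH2} G. Bande and A. Hadjar, \emph{Contact pair structures and associated metrics}, arXiv:0810.5014.
\bibitem{BH4} G. Bande and A. Hadjar, \emph{On the characteristic foliations of metric contact pairs}, arXiv:1003.0281.
\bibitem{BH} G. Bande and A. Hadjar, \emph{Minimality of invariant submanifolds in metric contact pair geometry}, arXiv:1404.5447.
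\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Hadjar} A. Hadjar, \emph{On characteristic foliations of metric contact-symplectic structures}, arXiv:2602.03356.
\bibitem{HP} A. Hadjar and P. Piu, \emph{Invariant submanifolds of metric contact pairs}, arXiv:1509.00994.
\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated foliations (foliations and mass-minimizing currents)}, Amer. J. Math. 104 (1982), 607--633.
\bibitem{Marchidanu} V. Marchidanu, \emph{Complex structures on the product of two Sasakian manifolds}, arXiv:2307.04609.
\bibitem{Rummler} H. Rummler, \emph{Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts}, Comment. Math. Helv. 54 (1979), 224--239.
\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.
\bibitem{Tanno} S. Tanno, \emph{The topology of contact Riemannian manifolds}, Illinois J. Math. 12 (1968), 700--717.
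\bibitem{TU} F. Torralbo and F. Urbano, \emph{Index of compact minimal submanifolds of the Berger spheres}, arXiv:2110.08027.
\bibitem{Vaisman} I. Vaisman, \emph{Generalized Hopf manifolds}, Geom. Dedicata 13 (1982), 231--255.
\bibitem{Verbitsky} M. Verbitsky, \emph{Vanishing theorems for locally conformal hyperk\"ahler manifolds}, Proc. Steklov Inst. Math. 246 (2004), 54--78.
\bibitem{White} B. White, \emph{A strong minimax property of nondegenerate minimal submanifolds}, J. Reine Angew. Math. 457 (1994), 203--218.
\end{thebibliography}

\end{document}
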